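\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A short proof of pathwise uniqueness\\
for the heat equation with H\"older coefficient\\
and $\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative solutions of
\[
\frac{\partial X_t(x)}{\partial t}=\frac12\Delta X_t(x)+G(X_t(x))
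+H(X_{t-}(x))\dot L_t(x),\qquad t>0,\ x\in\R .
\]
Here $\dot L$ is a spectrally positive stable white noise of index
$\alpha\in(1,2)$, the drift $G$ obeys a one-sided Osgood condition, and $H$ is
a nondecreasing H\"older function of exponent $\beta\in(0,1)$.

We give a short, self-contained proof of the pathwise uniqueness theorem of
Yang and Zhou (2017). The difference of two solutions is smoothed by the heat
kernel, and It\^o's formula is averaged over the smoothing parameter. The
Laplacian then yields a term that absorbs the contribution of the jumps. The
proof needs no continuity of the solutions in space, no moment estimate and no
mild form of the equation.

The argument also covers more parameters. For super-Brownian motion with
$\alpha$-stable branching it gives pathwise uniqueness for $1<\alpha<5/3$, in
place of $1<\alpha<\sqrt5-1$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

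For the heat equation on $\R$ driven by Gaussian space-time white noise, Mytnik
and Perkins (2011) \cite{MP11} proved pathwise uniqueness when the noise
coefficient has H\"older exponent greater than $3/4$. Their work extends the
method of Mytnik \textit{et al.} (2006) \cite{MPS06} for colored noise. Mueller
\textit{et al.} (2014) \cite{MMP14} showed that uniqueness among signed
solutions can fail below $3/4$. Recently Li \textit{et al.} (2026) \cite{LXY26}
found a concise proof for all exponents in $[3/4,1]$, and Li and Sun (2026)
\cite{LS26} proved nonuniqueness among nonnegative solutions for the
square-root coefficient.

The subject of this paper is the corresponding equation with jumps,
\begin{equation}\label{spde}
\frac{\partial X_t(x)}{\partial t}=\frac12\Delta X_t(x)+G(X_t(x))
+H(X_{t-}(x))\dot L_t(x),\qquad t>0,\ x\in\R,
\end{equation}
in which $\dot L$ is a spectrally positive $\alpha$-stable white noise. We fix
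$\alpha\in(1,2)$ and $\beta\in(0,1)$ and write $p:=\alpha\beta$. The
coefficients $G,H:[0,\infty)\to\R$ are Borel functions subject to the following
conditions, where $u,v\ge0$ are arbitrary.
\begin{itemize}
\item[(C1)] $|G(u)|\le C(1+u)$.
\item[(C2)] $\sgn(u-v)(G(u)-G(v))\le r_0(|u-v|)$, where $r_0$ is concave and
nondecreasing on $[0,\infty)$, $r_0(0)=0$ and $\int_{0+}r_0(z)^{-1}dz=\infty$.
\item[(C3)] $|H(u)-H(v)|\le C|u-v|^\beta$.
\item[(C4)] $H(u)\le H(v)$ whenever $u\le v$.
\end{itemize}

Mytnik (2002) \cite{M02} constructed nonnegative weak solutions for $G\equiv0$
and $H(u)=u^\beta$. When $p=1$ they are the densities of super-Brownian motion
with $\alpha$-stable branching, and they are unique in law. Maitra (2021)
\cite{Ma21} obtained uniqueness in law for $p>1$. Pathwise uniqueness for
\eqref{spde} is due to Yang and Zhou (2017) \cite[Theorem 1.5]{YZ17}. They
proved it in the range
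\begin{equation}\label{YZ}
\frac{2(\alpha-1)}{(2-\alpha)^2}<\beta<\frac1\alpha+\frac{\alpha-1}{2},
\end{equation}
under Assumption \ref{ass} below if $p>1$. Their proof passes through the mild
equation and pointwise moment bounds to the spatial H\"older continuity of the
solutions at fixed times. It then controls the H\"older norms along Riemann
sums in time. Our purpose is to prove their uniqueness theorem without any of
these steps.

We first say what \eqref{spde} means. Let $M(\R)$ be the space of finite
measures on $\R$ with the weak topology, and let $\mathscr S(\R)$ be the
Schwartz space. We write $\la\mu,f\ra=\int f\,d\mu$ and identify a function
with the measure of which it is the density. On a filtered probability space
$(\Omega,\mathscr F,\mathscr F_t,\Pp)$ the noise has the L\'evy--It\^o
representation
\[
L(ds,dy)=\int_0^\infty z\,\tilde N(ds,dz,dy).
\]
Here $\tilde N$ is a compensated $(\mathscr F_t)$-Poisson random measure on
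$(0,\infty)^2\times\R$ with intensity $ds\,m_0(dz)\,dy$, where
$m_0(dz)=c_0z^{-1-\alpha}dz$ and $c_0=\alpha(\alpha-1)/\Gamma(2-\alpha)$.

\begin{definition}\label{def}
A pair $(X,L)$ is a \emph{weak solution} of \eqref{spde} if the following hold.
\begin{itemize}
\item[(i)] $X$ is an adapted c\`adl\`ag $M(\R)$-valued process, and there is a
progressively measurable field $X_t(x)\ge0$ such that $X_t(dx)=X_t(x)dx$ for
almost every $(\omega,t)$.
\item[(ii)] For every $f\in\mathscr S(\R)$, almost surely for all $t\ge0$,
\begin{equation}\label{weak}
\begin{aligned}
\la X_t,f\ra={}&\la X_0,f\ra
+\int_0^t\Big[\frac12\la X_s,f''\ra+\la G(X_s),f\ra\Big]ds\\
&+\int_0^t\!\int_\R H(X_{s-}(y))f(y)\,L(ds,dy).
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

As usual, $X_{s-}(y)$ is a predictable version of the density of the left
limit. It equals $X_s(y)$ for almost every $(\omega,s,y)$, since a c\`adl\`ag
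path has at most countably many jumps. Definition 1.1 of \cite{YZ17} asks for a
density at every $t>0$, so each solution in that sense is a solution in ours.

\subsection{The main result and approach}

When $p>1$ we impose the integrability condition of
\cite[Assumption 1.4]{YZ17} on the two solutions $X$ and $Y$ being compared.

\begin{assumption}\label{ass}
For some $q>3p/(3-\alpha)$, almost surely
\[
\int_0^tds\int_\R\big[X_s(x)^q+Y_s(x)^q\big]dx<\infty\qquad\text{for all }t>0.
\]
\end{assumption}

\begin{theorem}[Pathwise uniqueness]\label{main}
Assume {\rm(C1)--(C4)} and
\begin{equation}\label{range}
\beta>\frac{3(\alpha-1)}{2\alpha}.
\end{equation}
Let $(X,L)$ and $(Y,L)$ be weak solutions of \eqref{spde} on one filtered
probability space, with $X_0=Y_0\in M(\R)$. If $p>1$, assume in addition that
$\alpha\le3/2$ and that Assumption \ref{ass} holds. Then, almost surely,
$X_t=Y_t$ in $M(\R)$ for all $t\ge0$.
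\end{theorem}

\begin{remark}
(i) Theorem \ref{main} contains the whole of \cite[Theorem 1.5]{YZ17}. Indeed,
the first inequality in \eqref{YZ} gives $2(\alpha-1)<\beta<1$, which implies
both \eqref{range} and $\alpha<3/2$. Equality of the measures gives equality
almost everywhere of their densities, which is the conclusion stated there. The
second inequality in \eqref{YZ} is not needed.

(ii) For $p=1$, condition \eqref{range} reads $\alpha<5/3$, whereas \eqref{YZ}
reads $\alpha<\sqrt5-1$.

(iii) We neither use nor reprove the H\"older continuity theorem
\cite[Theorem 1.2]{YZ17}.
\end{remark}

Here is the idea of the proof. Let $U=X-Y$, let $(Q_r)$ be the heat semigroup
killed at rate one, and let $\phi$ be a smooth convex approximation of the
absolute value. We apply It\^o's formula in the time variable $s$ to
$\phi(Q_rU_s(x))$ and make two observations.

First, up to a harmless linear term, the Laplacian contributes the exact
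derivative $\partial_r\phi(Q_rU_s(x))$. Averaging over $r\in(0,\eps)$ and
integrating in $x$ therefore produces, up to a small error, the nonpositive
term
\begin{equation}\label{idea}
-\eps^{-1}\big(\|U_s\|_w-\|Q_\eps U_s\|_w\big),
\end{equation}
where $\|\cdot\|_w$ is a weighted $L^1$ norm. The bracket records the
cancellation between the positive and negative parts of $U_s$ under smoothing.

Second, the jumps of $L$ are positive and $H$ is nondecreasing. Hence a jump at
$y$ contributes to the It\^o correction only if $Q_rU_s(x)$ is close to zero,
or if its sign is opposite to that of $U_s(y)$. The mass of $|U_s|$ at such
points is controlled by the same cancellation. Under the hypotheses of the
theorem, \eqref{idea} then absorbs the It\^o correction, and only the drift
remains.

Several ingredients come from earlier work. The approximation of the absolute
value is that of Yamada and Watanabe (1971) \cite{YW71}, in a crude form. It was
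applied to the mollified difference of two solutions of an SPDE in
\cite{MPS06}, and smoothing by the heat semigroup on many scales appears in
\cite{MP11}. The use of a monotone coefficient with one-sided jumps goes back
to Fu and Li (2010) \cite{FL10} and Li and Mytnik (2011) \cite{LM11}, and was
brought to \eqref{spde} in \cite{YZ17}. The Gaussian argument of \cite{LXY26}
also estimates an exponentially weighted $L^1$ norm, but does so by comparison
with an auxiliary linear SPDE. What we add is the averaging over $r$ and the
absorption of the It\^o correction by \eqref{idea}. In \cite{MPS06,YZ17} the
dissipative part of the Laplacian term is discarded.

\subsection{Comments on more general $G$ and $H$}

The coefficients enter the proof only through the pointwise relations
\eqref{V} and \eqref{R} below. So Theorem \ref{main} also holds, with the same
proof, for Borel coefficients $G(t,x,u)$ and $H(t,x,u)$ that satisfy
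(C1)--(C4) in $u$ uniformly in $(t,x)$. This includes the extension of the
uniqueness theorem described in \cite[Section 1.3]{YZ17}.

Section 2 derives the averaged It\^o inequality. In Section 3 we estimate its
drift and jump terms and prove Theorem \ref{main}.

\medskip
\noindent{\bf Notation.} For $r>0$ and $x\in\R$ put
\[
g_r(x):=\frac{e^{-r}}{\sqrt{2\pi r}}\,e^{-x^2/(2r)},\qquad Q_rf:=g_r*f,\qquad
w(x):=\int_0^\infty g_r(x)\,dr=\frac{1}{\sqrt2}\,e^{-\sqrt2|x|}.
\]
Then $g_r\le r^{-1/2}$ and $\frac12g_r''=\partial_rg_r+g_r$. The weight $w$ is
a probability density bounded by $1$, and $Q_rw=\int_r^\infty g_s\,ds\le w$.
With $\|f\|_w:=\la|f|,w\ra$, the symmetry of $g_r$ gives
\begin{equation}\label{contr}
\|Q_rf\|_w\le\la Q_r|f|,w\ra\le\|f\|_w .
\end{equation}
Thus $(Q_r)$ is a contraction semigroup on $L^1(w\,dx)$, and
$r\mapsto\|Q_rf\|_w$ is nonincreasing. Also $\|Q_rf-f\|_w\to0$ as $r\to0$ for
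every $f\in L^1(w\,dx)$, since this holds on the dense set of bounded
continuous functions. We set $\sgn(0)=0$ and $0^0=1$. The constants $C$ may
depend on the coefficients, the exponents and the numbers $k,t$ fixed below,
but never on $r$, $\eps$ or $\delta$.

\section{Properties of the difference of two weak solutions}

From now on the hypotheses of Theorem \ref{main} are in force. If $p>1$, let
$q$ be as in Assumption \ref{ass}. If $p\le1$, put $q:=0$. In both cases
$\theta:=(q-p)/(q-1)$ satisfies
\begin{equation}\label{theta}
p=\theta+(1-\theta)q,\qquad \tfrac32(\alpha-1)<\theta\le1 .
\end{equation}
The identity is immediate. For $p\le1$ we have $\theta=p$, and the lower bound
is \eqref{range}. For $p>1$ we use $p<\alpha$ and $(2p-3)^2\ge0$ to get
$q>3p/(3-p)\ge4p-3$. Hence $1>\theta>\frac34\ge\frac32(\alpha-1)$.

Define the random fields
\[
U_s:=X_s-Y_s,\qquad V_s:=H(X_s)-H(Y_s),\qquad R_s:=G(X_s)-G(Y_s)+U_s,
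\]
and the concave increasing function $\rho(z):=z+r_0(z)$. By (C1)--(C4),
\begin{gather}
|V|^\alpha\le C|U|^p,\qquad UV\ge0,\label{V}\\
|R|\le C(1+X+Y)1_{\{U\ne0\}},\qquad \sgn(U)R\le\rho(|U|).\label{R}
\end{gather}
Fix $k\ge1$ and introduce the stopping time
\[
\tau=\tau_k:=\inf\Big\{t\ge0:\int_0^t
\big[\la X_s+Y_s,1\ra+\la|U_s|^q,w\ra\big]ds\ge k\Big\}.
\]
Almost surely the integral is finite for all $t$, by Definition \ref{def}(i)
and, if $p>1$, Assumption \ref{ass}. Therefore $\tau_k\to\infty$ almost surely
as $k\to\infty$, and
\begin{equation}\label{loc}
\int_0^{t\wedge\tau}\big[\|U_s\|_w+\la|U_s|^q,w\ra\big]ds\le k,\qquad
\int_0^{t\wedge\tau}\|R_s\|_w\,ds\le C.
\end{equation}
We also fix a time $t>0$ at which the two measures almost surely have the
densities $X_t(\cdot)$ and $Y_t(\cdot)$. Almost every $t$ has this property.

For $\delta>0$ let $\phi_\delta$ be the even $C^2$ function given by
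$\phi_\delta(0)=\phi_\delta'(0)=0$ and
$\phi_\delta''(u)=2\delta^{-1}(1-|u|/\delta)^+$. Then
\begin{equation}\label{phi}
(|u|-\delta)^+\le\phi_\delta(u)\le|u|,\qquad|\phi_\delta'|\le1,\qquad
\phi_\delta'(u)=\sgn(u)\ \text{ for }|u|\ge\delta .
\end{equation}
Put
\[
J_\delta(u,v):=\int_0^\infty
\big[\phi_\delta(u+zv)-\phi_\delta(u)-zv\phi_\delta'(u)\big]m_0(dz)\ge0 .
\]
The drift term, the jump term and the cancellation are, respectively,
\begin{align*}
I_1(r,\delta)&:=\E\int_0^{t\wedge\tau}
\la\phi_\delta'(Q_rU_s)\,Q_rR_s,w\ra\,ds,\\
I_2(r,\delta)&:=\E\int_0^{t\wedge\tau}ds\int_\R w(x)\,dx\int_\R
J_\delta\big(Q_rU_s(x),\,g_r(x-y)V_s(y)\big)\,dy,\\
A_\eps&:=\E\int_0^{t\wedge\tau}\big(\|U_s\|_w-\|Q_\eps U_s\|_w\big)ds .
\end{align*}
By \eqref{contr} and \eqref{loc} we have $|I_1(r,\delta)|\le C$ and
$0\le A_\eps\le k$.

\begin{proposition}\label{ito}
For all $\eps,\delta>0$,
\begin{equation}\label{avg}
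\E\big\{\|Q_\eps U_t\|_w1_{\{t<\tau\}}\big\}
\le\delta+\frac{t\delta-A_\eps}{\eps}
+\frac1\eps\int_0^\eps\big[I_1(r,\delta)+I_2(r,\delta)\big]dr .
\end{equation}
\end{proposition}

\begin{proof}
Fix $r>0$ and $x\in\R$, and take $f=g_r(x-\cdot)\in\mathscr S(\R)$ in
\eqref{weak}. The c\`adl\`ag process $Z_s:=\la X_s-Y_s,f\ra$ equals $Q_rU_s(x)$
whenever the measures are given by their densities. It satisfies $Z_0=0$ and,
because $\frac12g_r''=\partial_rg_r+g_r$,
\[
dZ_s=\big[\partial_rQ_rU_s(x)+Q_rR_s(x)\big]ds
+\int_0^\infty\!\!\int_\R\xi(s,z,y)\,\tilde N(ds,dz,dy),
\]
where $\xi(s,z,y):=zg_r(x-y)V_{s-}(y)$. We have
$|V|^\alpha\le C(|U|+|U|^q)$, and $g_r(x-\cdot)^\alpha/w$ is bounded. Hence, by
the scaling of $m_0$ and \eqref{loc},
\[
\E\int_0^{t\wedge\tau}\!ds\int_\R dy\int_0^\infty(|\xi|\wedge\xi^2)\,m_0(dz)
=C\,\E\int_0^{t\wedge\tau}\!ds\int_\R|g_r(x-y)V_s(y)|^\alpha dy<\infty .
\]
Apply the one-dimensional It\^o formula \cite[Theorem II.5.1]{IW89} to
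$\phi_\delta(Z)$. The integrand against $\tilde N$ is
$\phi_\delta(Z_{s-}+\xi)-\phi_\delta(Z_{s-})$, of modulus at most $|\xi|$.
Splitting at $|\xi|=1$ shows that the stopped stochastic integral is the sum of
an $L^2$ martingale and an $L^1$ martingale. It has mean zero, so
\begin{equation}\label{point}
\begin{aligned}
\E\,\phi_\delta(Z_{t\wedge\tau})=\E\int_0^{t\wedge\tau}\Big[
&\partial_r\big\{\phi_\delta(Q_rU_s(x))\big\}
+\phi_\delta'(Q_rU_s(x))\,Q_rR_s(x)\\
&+\int_\R J_\delta\big(Q_rU_s(x),\,g_r(x-y)V_s(y)\big)dy\Big]ds .
\end{aligned}
\end{equation}

Let $0<\eta<\eps$ and integrate \eqref{point} against $w(x)\,dx\,dr$ over
$\R\times[\eta,\eps]$. Fubini's theorem applies to each term in the bracket.
The first is bounded in modulus by a multiple of $\la X_s+Y_s,1\ra$, since
$\partial_rg_r$ is bounded for $r\in[\eta,\eps]$. The second is integrable by
\eqref{contr} and \eqref{loc}, and the third is nonnegative.

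By \eqref{phi} and the monotonicity of $r\mapsto\|Q_rU_t\|_w$, the integral of
the left side is at least
\[
(\eps-\eta)\Big(\E\big\{\|Q_\eps U_t\|_w1_{\{t<\tau\}}\big\}-\delta\Big).
\]
By \eqref{phi} again, the integral of the first term on the right is
\[
\E\int_0^{t\wedge\tau}\la\phi_\delta(Q_\eps U_s)-\phi_\delta(Q_\eta U_s),w\ra\,ds
\le t\delta-\E\int_0^{t\wedge\tau}
\big(\|Q_\eta U_s\|_w-\|Q_\eps U_s\|_w\big)ds .
\]
As $\eta\downarrow0$ this bound tends to $t\delta-A_\eps$ by monotone
convergence. The other two terms tend to $\int_0^\eps[I_1+I_2]\,dr$. Dividing
by $\eps$ gives \eqref{avg}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The proof}

Write $F(s):=\E\{\|U_s\|_w1_{\{s<\tau\}}\}$. We need one estimate for the drift
and one for the jumps.

\begin{lemma}\label{drift}
We have $\displaystyle\limsup_{r,\delta\to0}I_1(r,\delta)
\le\int_0^t\rho(F(s))\,ds$.
\end{lemma}

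\begin{lemma}\label{jump}
For $0<r\le\eps$ and $\delta>0$,
\[
I_2(r,\delta)\le C\delta^{1-\alpha}r^{(1-\alpha)/2}(t\delta+A_\eps)^\theta .
\]
\end{lemma}

We deduce the theorem first and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\theta\le1$ and $A_\eps\ge0$, we have
$(t\delta+A_\eps)^\theta\le(t\delta)^{\theta-1}(t\delta+A_\eps)$. So Lemma
\ref{jump} gives
\[
\int_0^\eps I_2(r,\delta)\,dr
\le C\delta^{\theta-\alpha}\eps^{(3-\alpha)/2}\,(t\delta+A_\eps).
\]
The lower bound in \eqref{theta} says exactly that
$\alpha-\theta<(3-\alpha)/2$. Choose $\kappa>1$ with
$\kappa(\alpha-\theta)<(3-\alpha)/2$, and set $\delta=\eps^\kappa$. Then
$C\delta^{\theta-\alpha}\eps^{(3-\alpha)/2}\le1$ for all small $\eps$. For such
$\eps$ the terms containing $A_\eps$ cancel in \eqref{avg}, leaving
\[
\E\big\{\|Q_\eps U_t\|_w1_{\{t<\tau\}}\big\}
\le\eps^\kappa+2t\eps^{\kappa-1}+\frac1\eps\int_0^\eps I_1(r,\eps^\kappa)\,dr .
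\]
Let $\eps\downarrow0$, using monotone convergence on the left and Lemma
\ref{drift} on the right. We obtain
\[
F(t)\le h(t):=\int_0^t\rho(F(s))\,ds\qquad\text{for almost every }t>0 .
\]

We finish with Osgood's argument. The function $h$ is finite, because $\rho$
grows at most linearly and $\int_0^tF(s)ds\le k$. Moreover $h(0)=0$ and
$h'\le\rho(h)$ almost everywhere. Hence, for all $a,t>0$,
\[
\int_a^{a+h(t)}\frac{dz}{\rho(z)}=\int_0^t\frac{h'(s)}{\rho(a+h(s))}\,ds\le t .
\]
On $[0,1]$ either $r_0$ vanishes or, by concavity, $z\le r_0(z)/r_0(1)$. In
both cases $\int_{0+}\rho(z)^{-1}dz=\infty$, and letting $a\downarrow0$ forces
$h(t)=0$. Thus $F=0$ almost everywhere. Letting $k\to\infty$, we find that
almost surely $X_t=Y_t$ for almost every $t$. Both processes are right
continuous in $M(\R)$, so the equality holds for every $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{drift}]
For almost every $(\omega,s)$ we have $U_s\in L^1(\R)$, $\|R_s\|_w<\infty$ and
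\[
\big\|\phi_\delta'(Q_rU_s)Q_rR_s-\sgn(U_s)R_s\big\|_w
\le\|Q_rR_s-R_s\|_w+\big\|[\phi_\delta'(Q_rU_s)-\sgn(U_s)]R_s\big\|_w .
\]
Let $r,\delta\to0$. The first term on the right tends to zero. For the second,
recall that $Q_rU_s\to U_s$ at the Lebesgue points of $U_s$. By \eqref{phi},
$\phi_\delta'(Q_rU_s)\to\sgn(U_s)$ almost everywhere on $\{U_s\ne0\}$, and
$R_s$ vanishes off this set. So the second term also tends to zero, by
dominated convergence. The right side is at most $4\|R_s\|_w$. Using
\eqref{loc}, dominated convergence once more, and then \eqref{R}, we get
\[
\lim_{r,\delta\to0}I_1(r,\delta)
=\E\int_0^{t\wedge\tau}\la\sgn(U_s)R_s,w\ra\,ds
\le\int_0^t\E\big\la\rho\big(|U_s|1_{\{s<\tau\}}\big),w\big\ra\,ds .
\]
Jensen's inequality for the probability measure $\Pp(d\omega)w(x)dx$ bounds the
last integrand by $\rho(F(s))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jump}]
{\bf Step 1.} We identify the jumps that contribute. The integrand in
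$J_\delta(u,v)$ is at most $\min\{2z|v|,\,z^2v^2/\delta\}$. Splitting the
integral at $z=\delta/|v|$ gives
\[
J_\delta(u,v)\le C\delta^{1-\alpha}|v|^\alpha .
\]
If $|u|\ge\delta$ and $uv\ge0$, then $\phi_\delta$ is affine on
$\{u+zv:z\ge0\}$, so $J_\delta(u,v)=0$. By \eqref{V}, $V_s(y)$ either vanishes
or has the sign of $U_s(y)$. The integrand of $I_2(r,\delta)$ therefore
vanishes outside the set
\[
B:=\big\{(\omega,s,x,y):\ |Q_rU_s(x)|<\delta\ \text{ or }\
U_s(y)\,Q_rU_s(x)<0\big\}.
\]
Consider the measure
\[
d\mu:=1_{\{s<t\wedge\tau\}}\,w(x)\,g_r(x-y)\,\Pp(d\omega)\,ds\,dx\,dy .
\]
From $g_r^\alpha\le r^{(1-\alpha)/2}g_r$ and \eqref{V} we obtain
\[
I_2(r,\delta)\le C\delta^{1-\alpha}r^{(1-\alpha)/2}\int_B|U_s(y)|^p\,d\mu .
\]
By \eqref{contr} and \eqref{loc}, $\int|U_s(y)|^qd\mu\le k$. Since
$p=\theta+(1-\theta)q$, H\"older's inequality yields
\[
\int_B|U_s(y)|^p\,d\mu\le k^{1-\theta}\Big(\int_B|U_s(y)|\,d\mu\Big)^\theta .
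\]

{\bf Step 2.} It remains to show that
$\int_B|U_s(y)|\,d\mu\le t\delta+A_\eps$. Fix $(\omega,s,x)$ with
$U_s\in L^1(\R)$. We claim that
\begin{equation}\label{key}
\int_\R g_r(x-y)|U_s(y)|1_B\,dy\le\delta+Q_r|U_s|(x)-|Q_rU_s(x)| .
\end{equation}
If $|Q_rU_s(x)|<\delta$, the left side equals $Q_r|U_s|(x)$, and \eqref{key}
is clear. If $Q_rU_s(x)\ge\delta$, the left side equals $Q_r(U_s^-)(x)$ and the
right side equals $\delta+2Q_r(U_s^-)(x)$, where $U_s^-$ is the negative part
of $U_s$. The case $Q_rU_s(x)\le-\delta$ is symmetric. This proves \eqref{key}.

By \eqref{contr} and $r\le\eps$, the integral of the right side of \eqref{key}
against $w(x)dx$ is at most
\[
\delta+\|U_s\|_w-\|Q_rU_s\|_w\le\delta+\|U_s\|_w-\|Q_\eps U_s\|_w .
\]
Integrating over $s<t\wedge\tau$ and taking expectations gives the required
bound.
\end{proof}

\subsection{A remark on the proof}

The exponents are constrained only by the choice of $\delta$. Replacing $|u|$
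by $\phi_\delta(u)$ costs $\delta/\eps$, so $\delta$ must be much smaller than
$\eps$. Absorbing the jump term requires $\delta^{\alpha-\theta}$ to be much
larger than $\eps^{(3-\alpha)/2}$. These demands are compatible when
$\theta>\frac32(\alpha-1)$. For $p>1$, the bounds $\alpha\le3/2$ and
$q>3p/(3-\alpha)$ served only to verify \eqref{theta}. Any integrability
exponent $q>p$ with $(q-p)/(q-1)>\frac32(\alpha-1)$ would do instead.

At $\alpha=2$ the right side of \eqref{range} equals the Gaussian threshold
$3/4$. However, since $\theta\le1$, the argument as given does not reach
$\alpha\ge5/3$, and we make no claim that \eqref{range} is sharp.

\begin{thebibliography}{99}

\bibitem{FL10} Fu, Z. and Li, Z. (2010): Stochastic equations of non-negative
processes with jumps. \textit{Stochastic Process. Appl.} \textbf{120}, 306--330.

\bibitem{IW89} Ikeda, N. and Watanabe, S. (1989): \textit{Stochastic
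Differential Equations and Diffusion Processes}, 2nd ed.
North-Holland/Kodansha.

\bibitem{LS26} Li, P.-S. and Sun, Z. (2026): Pathwise nonuniqueness among
nonnegative solutions to the density SPDE of super-Brownian motion.
arXiv:2612.17220.

\bibitem{LXY26} Li, P.-S., Xiong, J. and Yang, X. (2026): Pathwise uniqueness
for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient.
arXiv:2611.26544.

\bibitem{LM11} Li, Z. and Mytnik, L. (2011): Strong solutions for stochastic
differential equations with jumps. \textit{Ann. Inst. Henri Poincar\'e Probab.
Stat.} \textbf{47}, 1055--1067.

\bibitem{Ma21} Maitra, S. (2021): Weak uniqueness for the stochastic heat
equation driven by a multiplicative stable noise. arXiv:2111.07293.

\bibitem{MMP14} Mueller, C., Mytnik, L. and Perkins, E. (2014): Nonuniqueness
for a parabolic SPDE with $\frac34-\eps$-H\"older diffusion coefficients.
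\textit{Ann. Probab.} \textbf{42}, 2032--2112.

\bibitem{M02} Mytnik, L. (2002): Stochastic partial differential equation
driven by stable noise. \textit{Probab. Theory Related Fields} \textbf{123},
157--201.

\bibitem{MP11} Mytnik, L. and Perkins, E. (2011): Pathwise uniqueness for
stochastic heat equations with H\"older continuous coefficients: the white
noise case. \textit{Probab. Theory Related Fields} \textbf{149}, 1--96.

\bibitem{MPS06} Mytnik, L., Perkins, E. and Sturm, A. (2006): On pathwise
uniqueness for stochastic heat equations with non-Lipschitz coefficients.
\textit{Ann. Probab.} \textbf{34}, 1910--1959.

\bibitem{YW71} Yamada, T. and Watanabe, S. (1971): On the uniqueness of
solutions of stochastic differential equations. \textit{J. Math. Kyoto Univ.}
\textbf{11}, 155--167.

\bibitem{YZ17} Yang, X. and Zhou, X. (2017): Pathwise uniqueness for an SPDE
with H\"older continuous coefficient driven by $\alpha$-stable noise.
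\textit{Electron. J. Probab.} \textbf{22}, no.~4, 1--48. arXiv:1305.5624.

\end{thebibliography}

\end{document}
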